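# A short proof of Hunter's lower bound for superpatterns on small alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hunter proved that a word on $(1+o(1))k$ letters containing every permutation of length $k$ as a pattern has length at least $(1/2-o(1))k^2$. We give a self-contained one-page proof, using one injection, reversal of the word, and a tail bound for a sum of independent variables. The proof also gives a stronger bound, which answers a question of Hunter about the error term.

## 1. Introduction

Write $[r]=\{1,\dots,r\}$. A word $\sigma\in[r]^n$ *contains* $\pi\in S_k$ as a pattern if some subsequence of $\sigma$ consists of $k$ distinct letters in the same relative order as $\pi$. The word is a *$k$-superpattern* if it contains every $\pi\in S_k$. For $r\ge k$, let $f(k;r)$ be the least length of a $k$-superpattern on $[r]$. See [3] for a survey.

### Known results

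Kleitman and Kwiatkowski [6] proved $f(k;k)=(1-o(1))k^2$. Miller [8] proved $f(k;k+1)\le k(k+1)/2$. For $r=(1+o(1))k$, simple counting gives $f(k;r)\ge(1/e-o(1))k^2$, and Chroman, Kwan and Singhal [2] slightly improved the constant. Hunter [5] then showed that Miller's constant $1/2$ is optimal.

**Theorem 1 (Hunter).** *For every $\varepsilon>0$ there is $\delta>0$ such that the following holds for all sufficiently large $k$. If $r=\lfloor(1+\delta)k\rfloor$ and $n<(1/2-\varepsilon)k^2$, then no word in $[r]^n$ is a $k$-superpattern.*

His method also gives $f(k;k+1)\ge k^2/2-k^{7/4+o(1)}$. To my knowledge this is the best previous bound, and the only previous proofs of Theorem 1 are the two in [5], one complete and one sketched. Both analyse random walks on weighted automata.

### What is new

We deduce Theorem 1 from the following inequality, which holds for every $k$.

**Theorem 2.** *Let $r\ge k\ge1$, and suppose that $s=\frac{k(k+1)}2-n\ge0$. Then every $\sigma\in[r]^n$ contains at most*
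$$2\binom rk\exp\Big(-\frac{3s^2}{2k^3}\Big)\,k!$$
*patterns from $S_k$.*

The new ingredient is Lemma 3 below. It bounds the number of permutations occurring in a word by twice the number of permutations with few inversions.

Section 2 proves both theorems and uses no outside result. Section 3 improves the error term $k^{7/4+o(1)}$ to $O(k^{3/2}\sqrt{\log k})$. Section 4 compares the proof with Hunter's and credits the ingredients that are not new.

## 2. The proof

Call an integer sequence $(c_1,\dots,c_k)$ a *code* if $0\le c_j\le k-j$ for all $j$. There are $k!$ codes. For real $m$, let $I_k(m)$ be the number of codes with sum at most $m$. (By Lehmer's bijection [7], this is the number of permutations in $S_k$ with at most $m$ inversions. We do not need that fact.)

**Lemma 3.** *Let $w$ be a word of length at most $n$ on a $k$-element alphabet $Y$. At most $2I_k\big(\frac{n-k}{2}\big)$ of the $k!$ orderings of $Y$ are subsequences of $w$.*

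*Proof.* Put $m=(n-k)/2$. An *embedding* of an ordering $\tau=\tau_1\cdots\tau_k$ is a choice of positions $p_1<\dots<p_k$ with $w(p_j)=\tau_j$ for all $j$. Set $p_0=0$.

An embedding marks exactly one copy of each letter of $Y$. Call an unmarked position *early* if it lies to the left of the marked copy of its own letter, and *late* otherwise. There are at most $2m$ unmarked positions, so the embedding has at most $m$ early positions or at most $m$ late ones. Reversing both $w$ and $\tau$ exchanges early and late. It therefore suffices to prove the following claim for every $w$, and to apply it to $w$ and to its reverse.

> At most $I_k(m)$ orderings have an embedding with at most $m$ early positions.

For each such ordering $\tau$, fix an embedding with the fewest early positions. Then $p_j$ is the first position after $p_{j-1}$ carrying $\tau_j$. Otherwise we could move this mark to the left and reduce the number of early positions.

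List the $k-j+1$ letters of $Y\setminus\{\tau_1,\dots,\tau_{j-1}\}$ in order of their first appearance after $p_{j-1}$. They all appear, since their marked copies do. Let $c_j$ be the number of letters that precede $\tau_j$ in this list. Then $(c_1,\dots,c_k)$ is a code, with two properties.

* *The code determines $\tau$.* Suppose that $\tau_1,\dots,\tau_{j-1}$ and $p_{j-1}$ are known. They determine the list, then $c_j$ determines $\tau_j$, and then $\tau_j$ determines $p_j$.

* *The code has sum at most $m$.* Each letter counted by $c_j$ has a copy strictly between $p_{j-1}$ and $p_j$, while its marked copy lies to the right of $p_j$. So the open interval $(p_{j-1},p_j)$ contains at least $c_j$ early positions. These intervals are disjoint.

Thus the orderings in the claim inject into the codes with sum at most $m$. ∎

*Proof of Theorem 2.* An occurrence of a pattern in $\sigma$ uses some $k$-element set $Y\subseteq[r]$ of letters. It is an ordering of $Y$, and it is a subsequence of the word obtained from $\sigma$ by deleting all letters outside $Y$. The ordering determines the pattern. By Lemma 3, $\sigma$ therefore contains at most $2\binom rk I_k\big(\frac{n-k}2\big)$ patterns.

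It remains to bound $I_k$. In a uniformly random code the entries $c_j$ are independent. So the variables $Z_j=k-j-2c_j$ are independent, are symmetric about $0$, and satisfy $|Z_j|\le k-j$. Moreover,
$$\sum_j c_j\le\frac{n-k}2\iff\sum_jZ_j\ge\frac{k(k-1)}2-(n-k)=s.$$
For $x\ge0$, symmetry and the inequality $\cosh y\le e^{y^2/2}$ give
$$\mathbb E\,e^{xZ_j}=\mathbb E\cosh(xZ_j)\le e^{x^2(k-j)^2/2}.$$
Since $\sum_j(k-j)^2\le k^3/3$, Markov's inequality with $x=3s/k^3$ gives
$$\frac{I_k\big(\frac{n-k}2\big)}{k!}=\mathbb P\Big(\sum_jZ_j\ge s\Big)\le\exp\Big(-xs+\frac{x^2k^3}6\Big)=\exp\Big(-\frac{3s^2}{2k^3}\Big).\qquad∎$$

*Proof of Theorem 1.* Let $0<\delta<1$ and $r=\lfloor(1+\delta)k\rfloor$. The binomial theorem gives $\binom rk\delta^{r-k}\le(1+\delta)^r$, so
$$\binom rk\le e^{h(\delta)k},\qquad\text{where } h(\delta)=(1+\delta)\ln(1+\delta)+\delta\ln(1/\delta).\tag{1}$$
Since $h(\delta)\to0$ as $\delta\to0$, we may choose $\delta$ with $h(\delta)\le\varepsilon^2$.

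If $n<(1/2-\varepsilon)k^2$, then $s>\varepsilon k^2$. By Theorem 2, a word in $[r]^n$ contains at most $2e^{-\varepsilon^2k/2}\,k!$ patterns. This is less than $k!$ for all $k\ge2/\varepsilon^2$. ∎

## 3. Consequences

**Corollary 4.** *For all $r\ge k\ge1$,*
$$f(k;r)\ge\frac{k(k+1)}2-\sqrt{\frac23\,k^3\ln\Big(2\binom rk\Big)}.$$

*Proof.* Let $n=f(k;r)$. If $n>k(k+1)/2$, there is nothing to prove. Otherwise the bound in Theorem 2 is at least $k!$, and we solve for $s$. ∎

Taking $r=k+1$ and using Miller's upper bound, we get
$$\frac{k(k+1)}2-k^{3/2}\sqrt{\tfrac23\ln(2k+2)}\ \le\ f(k;k+1)\ \le\ \frac{k(k+1)}2 .$$
Hunter [5, Problem 3] asked whether $f(k;k+1)\ge k(k+1)/2-O(k^c)$ for some $c<7/4$. The answer is yes, for every $c>3/2$.

Corollary 4 and (1) also give, for fixed $0<\delta<1$,
$$f\big(k;\lfloor(1+\delta)k\rfloor\big)\ge\Big(\frac12-\sqrt{\tfrac23h(\delta)}-o(1)\Big)k^2 .$$
For example, $f(k;\lfloor1.0001k\rfloor)\ge0.47k^2$ for large $k$. Hunter [5, §5.5] notes that his methods do not reach $(1/4-o(1))k^2$ for this alphabet size.

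Finally, the scale $k^{3/2}$ in Theorem 2 is best possible. Let $F(k,n)$ be the largest number of patterns from $S_k$ contained in a word in $[k]^n$.

**Corollary 5.** *For any sequence $(n_k)$ of positive integers, $F(k,n_k)=o(k!)$ if and only if $(k^2/2-n_k)/k^{3/2}\to+\infty$.*

*Proof.* The "if" direction is Theorem 2 with $r=k$.

For the converse, suppose that for some constant $C>0$ we have $n_k\ge k^2/2-Ck^{3/2}$ for infinitely many $k$. For large such $k$, repeat the word $12\cdots k$ exactly $t=\lfloor k/2-C\sqrt k\rfloor$ times, as in [5, §5.4]. The result has length at most $n_k$. It contains every permutation with fewer than $t$ descents, since each increasing run fits into one copy of $12\cdots k$.

We now use the classical central limit theorem for descents (see [1]): if $D_k$ is the number of descents of a uniformly random element of $S_k$, then $(D_k-k/2)/\sqrt{k/12}$ converges in distribution to a standard normal variable. Hence $\mathbb P(D_k<t)$ tends to a positive constant, and $F(k,n_k)$ is not $o(k!)$. ∎

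## 4. Comparison with the earlier proofs

Several ingredients above are known.

* The sum over $k$-element subalphabets is used in both [2] and [5].
* Leftmost embeddings are standard. The elementary bound $f(k;k)\ge k(k+1)/2$ of Kleitman and Kwiatkowski, as presented in [3], amounts to always choosing the last letter of our list.
* The numbers $c_j+1$ are essentially the variables $X_j$ in Hunter's sketched second proof [5, §4]. He also bounds their sum by Hoeffding's inequality [4], whose standard proof we repeated.

By themselves, these ingredients give only the constant $1/4$. A typical code has sum about $k^2/4$, because it counts only the skipped letters that the embedding has not yet used. The difficulty in Theorem 1 is to obtain another $k^2/4$ from letters that have already been used. The set of used letters is correlated with the current position in the word, and both of Hunter's proofs work to control this dependence.

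His first proof [5, §3] cuts the random permutation into short blocks. It compares each block with a sequence of independent letters by a birthday estimate, applies a Chernoff bound, takes a union bound over blocks and automaton states, and tunes the block length. His second proof [5, §4] estimates the contribution of the used letters directly. It needs two further concentration estimates, a union bound over states, and a Riemann-sum argument.

Lemma 3 avoids the dependence altogether. A skipped copy of a used letter is a late position, and so it is an early position of the reversed word. The second $k^2/4$ thus follows from the first by symmetry, at the cost of a factor $2$ in the count. No automata, blocks, conditioning or union bound over starting positions are needed. Avoiding the blocks also improves the bound on $F(k,(1/2-\varepsilon)k^2)/k!$, from $e^{-\Omega(\varepsilon^4k)}$ in [5, §3] to $2e^{-3\varepsilon^2k/2}$.

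Reversal is specific to words, so the argument bypasses Hunter's intermediate theorem on general automata [5, Theorem 2] and does not reprove it.
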